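\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\bbH{{\mathbb H}}
\def\cO{{\mathcal O}}
\def\bbar{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Unit equations on division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved that $afa'+bgb'=1$ has finitely many solutions $f\in\Gamma_1$, $g\in\Gamma_2$ when $\Gamma_1,\Gamma_2$ are semigroups generated by finitely many algebraic quaternions of norms greater than $1$ and $\Gamma_1$ is commutative. We prove finiteness in every finite-dimensional division algebra of characteristic zero and for every finitely generated $\Gamma_2$, provided that the commutative semigroup $\Gamma_1$ has no element of infinite order and reduced norm $1$. For quaternion algebras this condition is also necessary. Commutativity cannot be dropped: $f+g=1$ has infinitely many solutions in a pair of free semigroups, each generated by two quaternions of norm $2$. This disproves a conjecture of Huang. We also give effective results that contain Huang's and include cases where neither semigroup is commutative.
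\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Siegel, Mahler and Lang, a finitely generated multiplicative group in a field of characteristic zero contains only finitely many pairs with $f+g=1$ (see \cite{EG}). Huang \cite{H} began the study of the noncommutative equation
\begin{equation}\label{unit}
afa'+bgb'=1,\qquad f\in\Gamma_1,\quad g\in\Gamma_2,
\end{equation}
where $a,a',b,b'$ are nonzero elements of a division algebra and $\Gamma_1,\Gamma_2$ are finitely generated semigroups of nonzero elements. His main theorem \cite[Theorem 1.1]{H} gives finiteness, with effective bounds, under three hypotheses: all the data are Hamilton quaternions with algebraic coordinates, the generators of both semigroups have norms greater than $1$, and $\Gamma_1$ is commutative. He conjectured that finiteness holds for all $\Gamma_1,\Gamma_2$ in every finite-dimensional division algebra over $\Q$ \cite[Conjecture 1.4]{H}.

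In this paper we determine which of these hypotheses are needed for finiteness. The first can be removed. The second can be replaced by a much weaker condition on $\Gamma_1$ alone, which is optimal for quaternions. The third cannot be removed, even if the other two are kept.

Throughout, $A$ is a division algebra of finite dimension $d^2$ over its center $K$, a field of characteristic zero. We write $N$ and $\tr$ for the reduced norm and trace $A\to K$. For Hamilton's algebra $\bbH$ we have $K=\R$, $d=2$, $N(x)=x\bbar x=|x|^2$ and $\tr(x)=x+\bbar x$. The quaternions with algebraic coordinates form a subring $\bbH_a$ of $\bbH$.

\begin{theorem}\label{main}
Let $\Gamma_1,\Gamma_2$ be subsemigroups of $A^\times$ with $r<\infty$ generators in all, and let $a,a',b,b'\in A^\times$. Suppose that $\Gamma_1$ is commutative.
\begin{enumerate}
\item The pair $(N(f),N(g))$ takes at most $C^r$ values on the solutions of \eqref{unit}, where $C$ depends only on $d$.
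\item If\/ $\Gamma_1$ contains no element of infinite order and norm $1$, then \eqref{unit} has only finitely many solutions.
\item If $d=2$ and $\Gamma_1$ does contain such an element, then \eqref{unit} has infinitely many solutions for suitable $a,a',b,b'$ and a suitable finitely generated\/ $\Gamma_2$.
\end{enumerate}
\end{theorem}

A subsemigroup of $\bbH^\times$ generated by elements of norms greater than $1$ has no element of norm $1$ at all, so (b) contains the finiteness statement of Huang's theorem. Part (c) is an easy consequence of the invariance of $x+y=1$ under conjugation, and it already contradicts the conjecture. However, conjugation preserves norms, so it cannot produce infinitely many solutions when the generators have norms greater than $1$. The next result shows that the conjecture fails in that setting too.

\begin{theorem}\label{counter}
Put $\omega=(-1+\sqrt3\,i)/2$, and let $\Gamma\subseteq\bbH_a^\times$ be the semigroup generated by
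\[
\alpha=\omega(1+j),\qquad \beta=\omega^2(1+j),
\]
both of norm $2$. Then $\Gamma$ is free on $\alpha,\beta$, and for every positive $n\equiv12\pmod{24}$ it contains an element of trace $1$ and norm $2^n$. Hence $f+g=1$ has infinitely many solutions with $f\in\Gamma$ and $g$ in the semigroup generated by $\bbar\alpha,\bbar\beta$.
\end{theorem}

This example lies in a quaternion algebra over $\Q$, and it has the least possible number of generators, since a cyclic semigroup is commutative.

We deduce Theorem \ref{main} from a more general statement, which allows more terms and allows products of groups that do not commute with one another. By a \emph{product set} we mean a set $aG_1G_2\cdots G_la'$, where $l\geq 1$, $a,a'\in A^\times$, and the \emph{factors} $G_i$ are finitely generated abelian subgroups of $A^\times$. A solution of a linear equation is \emph{nondegenerate} if no nonempty subsum of the left-hand side vanishes.

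\begin{theorem}\label{norms}
Let $X_1,\dots,X_m$ be product sets with $s$ factors in all, and let $U$ be a finitely generated subgroup of $K^\times$. Let $r$ be the sum of the ranks of $U$ and of the $s$ factors. On the nondegenerate solutions of
\begin{equation}\label{long}
x_1+\dots+x_m+y=1,\qquad x_j\in X_j,\quad y\in A^\times,\quad N(y)\in U,
\end{equation}
the vector $(N(x_1),\dots,N(x_m),N(y))$ takes at most $C^{r+1}$ values, where $C$ depends only on $s$ and $d$.
\end{theorem}

In prime degree, and in particular for quaternions, the same method shows that conjugation accounts for every failure of finiteness when $\Gamma_1$ is commutative. No hypothesis on norms is needed here.

\begin{theorem}\label{prime}
In the setting of Theorem \ref{main}, suppose that $d$ is prime, and let $L$ be a maximal subfield of $A$ containing $\Gamma_1$. The following hold with a constant $C$ depending only on $d$.
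\begin{enumerate}
\item Equation \eqref{unit} has at most $C^r$ solutions, unless $a'a$ normalizes $L$ and does not lie in $L$.
\item In all cases, the pairs $(afa',bgb')$ given by the solutions lie in at most $C^r$ orbits under conjugation by $A^\times$.
\end{enumerate}
\end{theorem}

In $\bbH$, the exception in (a) means that $a'a$ is orthogonal to the plane $L$. Example \ref{quartic} shows that (b) can fail for $d=4$.

The results above bound numbers of solutions or of norms, but not their size. To state our effective results, let $K$ be a number field and $v$ a place of $K$. A semigroup with a given finite set of generators is \emph{contracting} at $v$ if the products of $n$ generators tend to $0$ in $A\otimes_KK_v$, uniformly as $n\to\infty$. It is \emph{expanding} at $v$ if the semigroup generated by the inverses of its generators is contracting at $v$. The height of an element of $A$ is the largest Weil height of its coordinates in a fixed $K$-basis.

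\begin{theorem}\label{effective}
Let $K$ be a number field, let $\Gamma_1,\Gamma_2$ be finitely generated subsemigroups of $A^\times$, and let $a,a',b,b'\in A^\times$. In each of the following cases, \eqref{unit} has finitely many solutions, and there is an effectively computable bound for their heights.
\begin{enumerate}
\item $d=2$, $\Gamma_1$ is commutative, and at least one of\/ $\Gamma_1,\Gamma_2$ is expanding at some place.
\item $\Gamma_1$ is expanding at one place and contracting at another.
\item $\Gamma_1$ and $\Gamma_2$ are both commutative.
\end{enumerate}
\end{theorem}

Any finite subset of $\bbH_a$ lies in $K\oplus Ki\oplus Kj\oplus Kk$ for some number field $K\subseteq\R$. At the corresponding real place, a semigroup is expanding exactly when its generators have norms greater than $1$. Thus (a) contains the whole of Huang's theorem, with the norm condition imposed on only one semigroup. In (b) neither semigroup has to be commutative. For instance, $\Gamma_1$ may be generated by any finite set of nonzero Hurwitz quaternions of even norm, which is expanding at $\infty$ and contracting at $2$. In case (c), finiteness was known without effectivity \cite[Proposition 1.5]{H}.

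We give two consequences. The first describes exactly when finiteness holds for a group of quaternions.

\begin{corollary}\label{groups}
Let $d=2$, and let $G$ be a finitely generated subgroup of $A^\times$.
\begin{enumerate}
\item Equation \eqref{unit} with $\Gamma_1=G$ has finitely many solutions for all $a,a',b,b'$ and all finitely generated\/ $\Gamma_2$ if and only if $G$ has no element of infinite order and norm $1$.
\item Equation \eqref{unit} with $\Gamma_1=\Gamma_2=G$ has finitely many solutions for all $a,a',b,b'$ if and only if $G$ is virtually abelian.
\end{enumerate}
\end{corollary}

The second settles the finiteness part of a problem left open, for $s=2$, in \cite[Section 6]{H}.

\begin{corollary}\label{products}
Let $f_1,\dots,f_s\in\bbH$ have norms greater than $1$, and put $X=\{f_1^{n_1}\cdots f_s^{n_s}:n_i\geq0\}$. For any $a,a',b,b'\in\bbH^\times$ and any finitely generated semigroup $\Gamma_2\subseteq\bbH^\times$, the equation $afa'+bgb'=1$ has finitely many solutions in $X\times\Gamma_2$. Likewise, $|1-afa'|=|afa'|$ has finitely many solutions $f\in X$.
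\end{corollary}

Apart from \cite{H}, the closest earlier work is that of Ghioca and Huang \cite{GH} and of Bell, Ghioca and Huang \cite{BGH}. They obtain Mordell--Lang-type finiteness theorems for the products $f_1^{n_1}\cdots f_s^{n_s}$ that lie on a subvariety, under multiplicative independence hypotheses which we do not make. Diagonalizing commuting elements in order to apply results on unit equations is the method of the appendix of \cite{H}, attributed there to the referee, and it is used for products of semisimple matrices in \cite{CRRZ,CDRRZ}. The splitting of a polynomial equation into minimal vanishing subsums follows Laurent \cite{La}. What we add in the proof of Theorem \ref{norms} is an average over the Galois group, which turns any variation of the norms into a variation by central scalars. In a division algebra the latter is impossible.

The paper is arranged as follows. Section \ref{tools} records the Diophantine results that we use. Section \ref{mainproof} deduces Theorem \ref{main} and the corollaries from Theorem \ref{norms}, which is proved in Section \ref{normsproof}. Section \ref{primeproof} continues that argument to prove Theorem \ref{prime}. Sections \ref{effectiveproof} and \ref{counterproof} prove Theorems \ref{effective} and \ref{counter}, and do not depend on Sections \ref{mainproof}--\ref{primeproof}. Section \ref{future} discusses what remains open.

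\section{Unit Equations and Linear Forms in Logarithms}\label{tools}

The proof of Theorem \ref{norms} rests on the following bound.

\begin{theorem}[Evertse, Schlickewei, Schmidt {\cite[Theorem 1.1]{ESS}}]\label{ess}
Let $F$ be an algebraically closed field of characteristic zero, let $c_1,\dots,c_n\in F^\times$, and let $\Omega$ be a subgroup of $(F^\times)^n$ of rank at most $r$. Then $c_1\xi_1+\dots+c_n\xi_n=1$ has at most $\exp((6n)^{3n}(r+1))$ nondegenerate solutions in $\Omega$.
\end{theorem}

For Theorem \ref{effective} we need two standard consequences of the archimedean and $p$-adic theories of linear forms in logarithms \cite{BW,Yu}. Here $h$ denotes the absolute logarithmic Weil height.

\begin{theorem}[{see \cite[\S3.2]{EG}}]\label{baker}
Let $F$ be a number field, $v$ a place of $F$, and $U$ a finitely generated subgroup of $F^\times$. There is an effectively computable $c>0$ such that
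\[
\log|1-\xi|_v\geq-c\log(2+h(\xi))\qquad\text{for all }\xi\in U\setminus\{1\}.
\]
\end{theorem}

\begin{theorem}[Gy\H{o}ry {\cite{Gy}; see \cite[\S4.1]{EG}}]\label{gyory}
Let $F$ be a number field, $c_1,c_2\in F^\times$, and $U$ a finitely generated subgroup of $F^\times$. There is an effectively computable bound for the heights of the solutions $\xi,\eta\in U$ of $c_1\xi+c_2\eta=1$.
\end{theorem}

\section{Proof of Theorem \ref{main} and Corollaries \ref{groups} and \ref{products}}\label{mainproof}

In this section we assume Theorem \ref{norms}.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $G_1$ be the abelian group generated by $\Gamma_1$, and let $U$ be generated by $N(bb')$ and $N(\Gamma_2)$. Their ranks add up to at most $r+1$. A solution of \eqref{unit} gives a solution $x_1=afa'$, $y=bgb'$ of \eqref{long} with $m=s=1$ and $X_1=aG_1a'$. It is nondegenerate because $x_1,y\neq0$. Theorem \ref{norms} now gives the bound, after enlarging $C$.

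(b) Suppose there are infinitely many solutions. Since $f$ determines $g$, part (a) gives an infinite subset of $\Gamma_1$ on which $N$ is constant. Write each of its elements as a monomial in the generators of $\Gamma_1$. By Dickson's lemma, the resulting set of exponent vectors has finitely many minimal elements for the coordinatewise order. So one vector, belonging to $f_0$ say, lies below infinitely many others. The corresponding quotients $ff_0^{-1}$ are infinitely many elements of $\Gamma_1$ of norm $1$. The torsion subgroup of $G_1$ is finite, so one of them has infinite order.

(c) Let $z\in\Gamma_1$ have infinite order and norm $1$. Then $z\notin K$, since otherwise $z^2=1$. The nontrivial automorphism of $K(z)/K$ sends $z$ to $z^{-1}$, so the Skolem--Noether theorem gives $u\in A^\times$ with $uzu^{-1}=z^{-1}$. In particular $u\ne1$, and $z^nuz^{-n}=z^{2n}u$. Hence
\[
z^{2n}u+z^n(1-u)z^{-n}=1\qquad(n\geq1).
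\]
Take $a=b=b'=1$ and $a'=u$, and let $\Gamma_2$ be generated by $z,z^{-1},1-u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The group $G$ is finitely generated and linear in characteristic zero. By Selberg's lemma it has a torsion-free subgroup $G_0$ of finite index, which is again finitely generated. If $G_0$ is not abelian, then any nontrivial commutator $z\in G_0$ has infinite order and norm $1$.

(a) If $G$ has no element of infinite order and norm $1$, then $G_0$ is abelian. Split $G$ into cosets of $G_0$, absorb the coset representatives into $a$, and apply Theorem \ref{main}(b). The converse is Theorem \ref{main}(c), applied to a cyclic subsemigroup of $G$.

(b) If $G$ is virtually abelian, finiteness follows from \cite[Proposition 1.5]{H}, which gives it for any pair of finitely generated abelian groups, by splitting into cosets. Otherwise take $z$ as above. We have $z\notin K$ and $\tr(z)\neq0$, since otherwise $z^2=\pm1$. The centralizer of $z$ in $A$ is the field $K(z)$, so its centralizer in $G$ is abelian and has infinite index. Therefore $z$ has infinitely many conjugates $f$ in $G$. Each satisfies $f+f^{-1}=\tr(z)$, and we divide by $\tr(z)$.
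\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
Let $U$ be generated by $N(aa')$, $N(bb')$, $N(\Gamma_2)$ and the $N(f_i)$. For a solution of either equation, $y=1-afa'$ has norm in $U$. Theorem \ref{norms}, with $m=1$ and $G_i$ generated by $f_i$, shows that $N(f)=\prod N(f_i)^{n_i}$ takes finitely many values. This bounds the $n_i$.
\end{proof}

\section{Proof of Theorem \ref{norms}}\label{normsproof}

Number all the factors as $G_1,\dots,G_s$. Let $I_j$ be the set of indices that belong to $X_j$, so that the $I_j$ partition $\{1,\dots,s\}$. For each nondegenerate solution, choose $t_i\in G_i$ with
\begin{equation}\label{param}
x_j=a_j\Bigl(\prod_{i\in I_j}t_i\Bigr)a_j'\qquad(1\leq j\leq m),
\end{equation}
where $a_j,a_j'$ and the order of the product are those in the definition of $X_j$.

\subsection*{Step 1: a polynomial equation}
Fix an isomorphism $A\otimes_K\bbar K\cong M_d(\bbar K)$, under which $N$ becomes the determinant. Choose a maximal subfield $L_i$ of $A$ containing $G_i$. It has degree $d$ over $K$. Let $E_i$ be the set of its $K$-embeddings into $\bbar K$. Since $L_i\otimes_K\bbar K\cong\bbar K^{E_i}$, there are nonzero orthogonal idempotents $p_\tau\in M_d(\bbar K)$, for $\tau\in E_i$, such that
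\[
t=\sum_{\tau\in E_i}\tau(t)p_\tau\qquad(t\in L_i).
\]
There are $d$ of them, so each has rank one.

Let $E$ be the disjoint union of $E_1,\dots,E_s$ and one more symbol $*$, and take variables $Z=(Z_\tau)_{\tau\in E}$. Define a matrix $x_j(Z)$ by replacing $t_i$ in \eqref{param} with $\sum_{\tau\in E_i}Z_\tau p_\tau$. Put
\begin{equation}\label{poly}
P(Z)=\det\Bigl(1-\sum_{j=1}^m x_j(Z)\Bigr)-Z_*=\sum_{\mu\in M}c_\mu Z^\mu,\qquad c_\mu\in\bbar K^\times.
\end{equation}
As a function of a single $Z_\tau$, the matrix inside the determinant has the form $B+Z_\tau B'$ with $B'$ of rank at most one. Hence $P$ has degree at most one in each variable, that is, $M\subseteq\{0,1\}^E$.

Let $\Omega\subseteq(\bbar K^\times)^E$ be the group of points $\xi$ with $\xi_\tau=\tau(t_i)$ for $\tau\in E_i$, where $t_i\in G_i$, and with $\xi_*\in U$. It has rank $r$. Each solution gives a point $\xi\in\Omega$ with $\xi_*=N(y)$ and $P(\xi)=0$.

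The group $\Gal(\bbar K/K)$ permutes $E$, acting on the $E_i$ by composition and fixing $*$. Its orbits are $E_1,\dots,E_s$ and $\{*\}$. For the induced action on $\Z^E$ we have
\begin{equation}\label{galois}
\sigma(\xi^\lambda)=\xi^{\sigma\lambda}\qquad(\xi\in\Omega,\ \lambda\in\Z^E,\ \sigma\in\Gal(\bbar K/K)).
\end{equation}
Let $\rho_j\in\Z^E$ be the indicator vector of $\bigcup_{i\in I_j}E_i$, and let $\rho_*$ be that of $\{*\}$. These vectors are Galois invariant, and
\begin{equation}\label{characters}
N(x_j)=N(a_ja_j')\,\xi^{\rho_j},\qquad N(y)=\xi^{\rho_*}.
\end{equation}

\subsection*{Step 2: classes of solutions}
For each solution, choose a partition of $M$ into \emph{blocks}, each of which is a minimal nonempty set over which the terms $c_\mu\xi^\mu$ sum to zero. Every block has at least two elements. Put two solutions in the same \emph{class} if they have the same partition and the same value of $\xi^{\mu-\nu}$ whenever $\mu,\nu$ lie in a common block.

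If $\nu$ lies in the block $B$, then
\[
\sum_{\mu\in B\setminus\{\nu\}}(-c_\mu/c_\nu)\,\xi^{\mu-\nu}=1,
\]
and no nonempty subsum on the left vanishes. The tuple $(\xi^{\mu-\nu})_\mu$ lies in a homomorphic image of $\Omega$. Since $|M|\leq2^{sd+1}$, Theorem \ref{ess} shows that there are at most $C_1^{r+1}$ classes, where $C_1$ depends only on $sd$.

Fix a class. Let $\Lambda\subseteq\Z^E$ be generated by the vectors $\sigma(\mu-\nu)$, where $\mu,\nu$ lie in a common block and $\sigma\in\Gal(\bbar K/K)$. By \eqref{galois}, $\xi^\lambda$ is constant on the class for every $\lambda\in\Lambda$.

\begin{lemma}\label{saturate}
If $\lambda\in\Z^E$ lies in the $\Q$-span $\Q\Lambda$, then $\xi^\lambda$ takes at most $(sd+1)!$ values on the class.
\end{lemma}

\begin{proof}
Choose a basis of $\Q\Lambda$ among the vectors $\sigma(\mu-\nu)$. Their entries lie in $\{0,\pm1\}$ and $|E|=sd+1$. So Cramer's rule gives an integer $D$ with $1\leq D\leq(sd+1)!$ and $D\lambda\in\Lambda$. Then $(\xi^\lambda)^D$ is constant on the class.
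\end{proof}

\subsection*{Step 3: the norms on a class}
By \eqref{characters}, Lemma \ref{saturate} and the bound for the number of classes, Theorem \ref{norms} follows from the next lemma.

\begin{lemma}\label{key}
The vectors $\rho_1,\dots,\rho_m,\rho_*$ lie in $\Q\Lambda$.
\end{lemma}

\begin{proof}
Suppose that one of them, $\rho$, does not. Then some homomorphism $\phi\colon\Z^E\to\Z$ vanishes on $\Lambda$ but not at $\rho$. The Galois group acts on $\Z^E$ through a finite quotient, which preserves $\Lambda$ and fixes $\rho$. Summing $\phi$ over this quotient, we may assume that $\phi$ is Galois invariant. It then takes a single value $n_i$ on the basis vectors indexed by $E_i$. Put
\[
e_j=\sum_{i\in I_j}n_i=\phi(\rho_j)/d,\qquad n_*=\phi(\rho_*).
\]
These integers are not all zero.

Take a solution in the class, with associated point $\xi$, and let $T$ be an indeterminate. In \eqref{poly}, substitute $Z_\tau=T^{n_i}\xi_\tau$ for $\tau\in E_i$, and $Z_*=T^{n_*}\xi_*$. The monomial $Z^\mu$ becomes $T^{\phi(\mu)}\xi^\mu$. Since $\phi$ is constant on each block, $P$ becomes zero. The matrix $x_j(Z)$ becomes $T^{e_j}x_j$. Therefore
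\begin{equation}\label{monomial}
\det Q(T)=N(y)\,T^{n_*},\qquad\text{where } Q(T)=1-\sum_{j=1}^mT^{e_j}x_j.
\end{equation}

Write $Q(T)=\sum_e q_eT^e$ with $q_e\in A$. The constant coefficient is
\[
q_0=1-\sum_{e_j=0}x_j=y+\sum_{e_j\neq0}x_j,
\]
and $q_e=-\sum_{e_j=e}x_j$ for $e\neq0$. By nondegeneracy, $q_e\neq0$ for every $e\in\{0,e_1,\dots,e_m\}$. Let $e_-$ and $e_+$ be the least and greatest elements of this set. The coefficients of $T^{de_-}$ and $T^{de_+}$ in $\det Q(T)$ are $N(q_{e_-})$ and $N(q_{e_+})$. They are nonzero because $A$ is a division algebra. So \eqref{monomial} forces $de_-=de_+=n_*$. As $e_-\leq0\leq e_+$, all the $e_j$ and $n_*$ vanish, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{prime}}\label{primeproof}

We use the notation of Section \ref{normsproof}, with $m=s=1$, $L_1=L$, and $G_1,U$ as in the proof of Theorem \ref{main}(a). We may assume that the $p_\tau$ are the diagonal matrix units, so that rows and columns are indexed by $E_1$ and $L\otimes_K\bbar K$ is the algebra of diagonal matrices.

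Put $w=a'a$. For $I\subseteq E_1$, let $w_I$ be the principal minor of $w$ on $I$, with $w_\emptyset=1$, and let $1_I\in\Z^E$ be the indicator vector. Since $ata'$ is conjugate to $wt$ for every matrix $t$, we have
\[
P(Z)=\sum_{I\subseteq E_1}(-1)^{|I|}w_IZ^{1_I}-Z_*.
\]

Suppose first that $w_I\neq0$ for some $I\neq\emptyset,E_1$. Fix a class, and put $V=\Q^E/(\Q\rho_1+\Q\rho_*)$. The block of $1_I$ contains a second exponent $\nu$, which is either $\rho_*$ or $1_J$ with $J\neq I$. In both cases $1_I-\nu$ is nonconstant on $E_1$, so it has nonzero image in $V$.

A transitive permutation group of prime degree $d$ contains a $d$-cycle. The characteristic polynomial of this cycle on $V$ is $1+X+\dots+X^{d-1}$, which is irreducible over $\Q$. Hence $V$ is an irreducible Galois module, and $\Q\Lambda$ maps onto it. By Lemma \ref{key}, $\Q\Lambda=\Q^E$. Lemma \ref{saturate} now shows that $\tau(f)$, for a fixed $\tau\in E_1$, takes at most $(d+1)!$ values on the class. Since $\tau(f)$ determines the solution, there are at most $C^r$ solutions, and both (a) and (b) hold.

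Suppose now that $w_I=0$ for all $I\neq\emptyset,E_1$. Consider the directed graph on $E_1$, loops allowed, whose edges are the positions of the nonzero entries of $w$. It contains a directed cycle because $\det w\neq0$. Let $I$ be the vertex set of a shortest one. Any further edge between vertices of $I$ would give a shorter cycle. So $w_I$ is, up to sign, the product of the entries along the cycle, and is nonzero. It follows that $I=E_1$, and that $w$ is a monomial matrix whose permutation is a $d$-cycle.

Such a matrix normalizes the diagonal algebra and is not diagonal. Thus $w$ normalizes $L=A\cap(L\otimes_K\bbar K)$ and $w\notin L$, which proves (a). For $f\in L^\times$, the matrix $wf$ has the same shape as $w$, so the reduced characteristic polynomial of $afa'$ is $X^d+(-1)^dN(w)N(f)$. By the Skolem--Noether theorem, elements of $A$ with the same reduced characteristic polynomial are conjugate. As $bgb'=1-afa'$, part (b) follows from Theorem \ref{main}(a). \qed

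\begin{remark}
This gives an exact criterion in every prime degree. For a commutative $\Gamma_1$, some equation \eqref{unit} has infinitely many solutions if and only if $\Gamma_1$ contains an element $z$ of infinite order and norm $1$ with $K(z)/K$ cyclic.

Indeed, an element $z\in\Gamma_1$ of infinite order and norm $1$ is not central, so $K(z)=L$. If there are infinitely many solutions, such a $z$ exists by Theorem \ref{main}(b), and $L/K$ has a nontrivial automorphism by Theorem \ref{prime}(a). Conversely, let $\sigma$ generate $\Gal(L/K)$ and be induced by conjugation by $u\in A^\times$. By Hilbert's Theorem 90, $z=t/\sigma(t)$ with $t\in L^\times$. Then $z^nu+t^n(1-u)t^{-n}=1$ for all $n$.
\end{remark}

\section{Proof of Theorem \ref{effective}}\label{effectiveproof}

All constants in this section are effectively computable from $A$, the coefficients, the generators and the places involved. For a solution of \eqref{unit}, write $x=afa'$ and $y=bgb'$. Each of $f,g$ determines the other, so we may discard the solutions in which $f$ or $g$ is a product of boundedly many generators.

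The following lemma extends \cite[Theorem 1.2]{H} and uses the same idea. The use of finite places was proposed in \cite[Section 6]{H}.

\begin{lemma}\label{reduction}
Suppose that $\Gamma_1$ is contracting or expanding at $v$. There is a constant $n_0$ such that every solution in which $f$ is a product of $n>n_0$ generators satisfies $N(1-x)=1$ in the contracting case, and $N(1-x)=N(-x)$ in the expanding case.
\end{lemma}

\begin{proof}
Let $U$ be generated by $-1$ and the norms of the coefficients and generators. Give $A\otimes_KK_v$ the maximum norm in the fixed basis, and let $\|t\|$ be the operator norm of left multiplication by $t$.

In the contracting case, we find by trial an integer $l$ such that every product $t$ of $l$ generators has $\|t\|<1/2$. By submultiplicativity,
\begin{equation}\label{decay}
\|x\|\leq c_12^{-n/l}.
\end{equation}
Now $1-N(1-x)$ is a polynomial in the coordinates of $x$ without constant term, so $|1-N(1-x)|_v\leq c_22^{-n/l}$. At each place $v'$, the coordinates of $x$ are bounded by $B_{v'}^n$, where $B_{v'}$ is a constant equal to $1$ for almost all $v'$. Hence $h(N(1-x))\leq c_3n$. Since $N(1-x)=N(y)\in U$, Theorem \ref{baker} shows that $N(1-x)=1$ once $n$ exceeds a constant.

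In the expanding case, apply the same argument to $x^{-1}=a'^{-1}f^{-1}a^{-1}$, using $N(1-x^{-1})=N(1-x)/N(-x)\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
(a) We have $N(1-x)=1-\tr(x)+N(x)$ and $N(-x)=N(x)$. If $\Gamma_1$ is expanding, Lemma \ref{reduction} lets us assume that $\tr(x)=1$. If $\Gamma_2$ is expanding, it lets us assume that $\tr(y)=1$, and then again $\tr(x)=2-\tr(y)=1$.

Let $L$ be a maximal subfield containing $\Gamma_1$, and let $\sigma$ be its nontrivial automorphism over $K$. The $K$-linear form $t\mapsto\tr(ata')$ on $L$ equals $t\mapsto\Tr_{L/K}(ct)$ for a computable $c\in L$. Thus
\[
cf+\sigma(c)\sigma(f)=1.
\]
This is impossible if $c=0$. Otherwise Theorem \ref{gyory} bounds the height of $f$.

(b) Let $f$ be a product of $n$ generators. Applying Lemma \ref{reduction} at both places, we get $N(-x)=N(1-x)=1$ when $n$ exceeds a constant. By \eqref{decay} at the contracting place, this bounds $n$.

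(c) Let $L_i$ be the field generated by $\Gamma_i$ over $K$. The pairs $(f,g)\in L_1\times L_2$ with $afa'+bgb'=1$ form a computable affine subspace $W$ over $K$. We are done if $W$ has at most one point. Otherwise, the difference of two of its points is a pair $(p,q)\in L_1^\times\times L_2^\times$ with $apa'=-bqb'$. Call this common value $e$. For $(f,g)\in W$, put
\[
\xi=afp^{-1}a^{-1}\in F_1:=aL_1a^{-1},\qquad
\eta=bgq^{-1}b^{-1}\in F_2:=bL_2b^{-1}.
\]
Then $\xi e=afa'$ and $\eta e=-bgb'$, so $\xi-\eta=e^{-1}$. Let $(\xi_0,\eta_0)$ come from one fixed point of $W$. The element $\xi-\xi_0=\eta-\eta_0$ lies in the field $F=F_1\cap F_2$. Hence, for any $F$-embeddings $\iota_i\colon F_i\to\bbar F$,
\begin{equation}\label{classical}
\iota_1(\xi)-\iota_2(\eta)=\delta,\qquad\text{where }\delta=\iota_1(\xi_0)-\iota_2(\eta_0).
\end{equation}

We can arrange that $\delta\neq0$. If $\xi_0\in F$, then $e^{-1}=\xi_0-\eta_0\in F_2$ and $\delta=\iota_2(e^{-1})\neq0$. If $\xi_0\notin F$, then two choices of $\iota_1$ give different values of $\delta$.

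The maps $f\mapsto\iota_1(afa^{-1})$ and $g\mapsto\iota_2(bgb^{-1})$ are field embeddings of $L_1$ and $L_2$ into a common number field. So \eqref{classical}, divided by $\delta$, is an ordinary unit equation in the images of $f\in\Gamma_1$ and $g\in\Gamma_2$. Theorem \ref{gyory} bounds their heights.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{counterproof}

We first show that $\Gamma$ contains a conjugate of every integral quaternion of trace $1$ and suitable norm, and then produce such quaternions. The first step is a factorization argument of the classical kind that goes back to Lipschitz and Hurwitz; compare \cite{LPS}.

Let $\cO=\Z[\omega]\oplus\Z[\omega]j$. Since $jc=\bbar cj$ for $c\in\Z[\omega]$, this is a subring of $\bbH_a$. It contains $\Gamma$, and
\[
N(c+c'j)=|c|^2+|c'|^2,\qquad\tr(c+c'j)=c+\bbar c.
\]
Its elements of norm $1$ are the twelve elements $\omega^ej^m$ with $0\leq e\leq2$ and $0\leq m\leq3$. Put $\pi=1+j$.

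The ring $\cO$ acts $\F_2$-linearly on $\F_4=\Z[\omega]/2\Z[\omega]$ by
\[
(c+c'j)\cdot v=cv+c'\bbar v=cv+c'v^2.
\]
The words \emph{kernel}, \emph{image} and \emph{rank} will refer to this action. A vector $v\neq0$ is killed by $c+c'j$ exactly when $c+c'v=0$ in $\F_4$. Also, $|c|^2$ is odd exactly when $c\neq0$ in $\F_4$. It follows that $x\in\cO$ acts as zero if and only if $x\in2\cO$, and that an element of $\cO\setminus2\cO$ of even norm has rank one.

The three lines in $\F_4$ are $\F_2$, $\omega\F_2$ and $\omega^2\F_2$. Both $\pi$ and $\bbar\pi$ act as $v\mapsto v+v^2$, whose kernel and image are $\F_2$. So $\alpha$ and $\beta$ have kernel $\F_2$, and images $\omega\F_2$ and $\omega^2\F_2$ respectively. By induction, every nonempty word in $\alpha,\beta$ has kernel $\F_2$ and the same image as its first letter. The value of a word therefore determines its first letter, and it determines its length through the norm. Cancelling the first letter and repeating, we see that $\Gamma$ is free.

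\begin{lemma}\label{factor}
Let $x\in\cO\setminus2\cO$ have norm $2^n$ with $n\geq1$, and suppose that the image of $x$ is not $\F_2$. Then $x=\gamma\varepsilon$, where $\gamma$ is a word of length $n$ in $\alpha,\beta$ and $\varepsilon\in\cO$ has norm $1$.
\end{lemma}

\begin{proof}
The image of $x$ is $\omega^e\F_2$ with $e\in\{1,2\}$. Then $\bbar\pi\omega^{-e}x$ acts as zero, so $x'=\frac12\bbar\pi\omega^{-e}x$ lies in $\cO$. We have $x=\omega^e\pi x'$ and $N(x')=2^{n-1}$. This settles the case $n=1$. If $n\geq2$, then $x'\notin2\cO$ and the image of $x'$ is not $\F_2$, since otherwise $x$ would act as zero. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{conjugate}
Let $x\in\cO$ have trace $1$ and norm $2^n$, where $n\equiv4\pmod8$. Then $\omega^ex\omega^{-e}\in\Gamma$ for some $e$.
\end{lemma}

\begin{proof}
The trace of $x$ is odd, so $x\notin2\cO$. Since $x^2=x-2^n$, the element $x$ acts as an idempotent of rank one, and its image differs from its kernel. After conjugating by a power of $\omega$, we may assume that the kernel is $\F_2$. Write $x=\gamma\varepsilon$ as in Lemma \ref{factor}. Both $x$ and $\gamma$ have kernel $\F_2$, so $\varepsilon$ preserves $\F_2$. Hence $\varepsilon$ is a power of $j$.

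To determine it, use the ring homomorphism $\psi\colon\cO\to\F_9=\F_3(\sqrt{-1})$ with $\psi(\omega)=1$ and $\psi(j)=\sqrt{-1}$. Since $2^n\equiv1\pmod3$, the element $\psi(x)$ is a root of $X^2-X+1=(X+1)^2$, so $\psi(x)=-1$. Since $\pi^4=-4$ and $n/4$ is odd, also $\psi(\gamma)=\psi(\pi)^n=-1$. Thus $\psi(\varepsilon)=1$. Both $j$ and $\psi(j)$ have order $4$, so $\varepsilon=1$ and $x=\gamma$.
\end{proof}

Now let $n>0$ with $n\equiv12\pmod{24}$. Then
\[
D:=\frac{2^{n+2}-1}{3}=1+4+\dots+4^{n/2}\equiv1\pmod{12}.
\]
The form $p^2+q^2+3l^2$ represents every positive integer not of the shape $9^e(9m+6)$; see \cite{Di}. So $D=p^2+q^2+3l^2$ for some integers $p,q,l$. Reducing modulo $4$, we see that $p$ and $q$ are both odd if $l$ is odd, and that exactly one of them is odd if $l$ is even. We may therefore assume that $p$ is odd and $q\equiv l\pmod2$. Then
\[
x=\frac{1+p\sqrt3\,i}{2}+\frac{3l+q\sqrt3\,i}{2}\,j
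\]
lies in $\cO$, has trace $1$, and has norm $(1+3D)/4=2^n$. By Lemma \ref{conjugate}, some conjugate $f$ of $x$ lies in $\Gamma$. Finally, $g=\bbar f$ is a word in $\bbar\alpha,\bbar\beta$, and $f+g=\tr(f)=1$. \qed

\section{Future Work}\label{future}

We have not made Theorem \ref{main}(b) effective in general, nor Corollary \ref{products}. Already for $d=2$, taking norms in \eqref{unit} gives a unit equation with five terms, and we can bound its solutions only under further hypotheses such as those of Theorem \ref{effective}.

We also do not know a finiteness criterion for arbitrary noncommutative semigroups. Such a criterion must involve more than the abstract semigroup or its image modulo the center. Indeed, the semigroup generated by $2\alpha,2\beta$ is expanding at $\infty$ and contracting at $2$, so Theorem \ref{effective}(b) applies to it, while finiteness fails for the semigroup generated by $\alpha,\beta$.

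Finally, it would be interesting to classify the infinite families of solutions when $\Gamma_1$ is commutative and $d$ is composite. They need not come from conjugation.

\begin{example}\label{quartic}
Let $\zeta$ be a primitive fifth root of unity, let $L=\Q(\zeta)$, and let $\sigma$ generate $\Gal(L/\Q)$. Let $A=\bigoplus_{i=0}^3Lu^i$ be the cyclic algebra with $u^4=2$ and $ut=\sigma(t)u$ for $t\in L$. It is a division algebra because $2$ is inert in $L$. Put $w=1+u+u^{-1}$. For $t\in L$ and $v_i=\sigma^{i-1}(t)-1$, we have
\begin{align*}
N(t-w)&=\det\begin{bmatrix}v_1&-1&0&-1/2\\-1&v_2&-1&0\\0&-1&v_3&-1\\-2&0&-1&v_4\end{bmatrix}\\
&=v_1v_2v_3v_4-(v_1+v_3)(v_2+v_4)-\tfrac12.
\end{align*}
If $t\sigma^2(t)=1$, then $v_1v_3=-(v_1+v_3)$ and $v_2v_4=-(v_2+v_4)$, so $N(t-w)=-1/2$.

This applies to all powers of $z=(2+\zeta)/(2+\zeta^{-1})$. As $2+\zeta$ has norm $11$, the elements $w-z^n$ lie in the $\Z[1/22]$-order $R=\Z[1/22][\zeta,u]$. They are units of $R$ because their norm is $-1/2$. The group $R^\times$ is an $S$-arithmetic subgroup of a reductive group over $\Q$, hence finitely generated \cite[\S5.4]{PR}. So
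\[
z^nw^{-1}+(w-z^n)w^{-1}=1\qquad(n\geq1)
\]
is a family of solutions of \eqref{unit} with $\Gamma_1$ cyclic and $\Gamma_2=R^\times$.

The inverse of $z^nw^{-1}$ has reduced trace $\Tr_{L/\Q}(z^{-n})$. At a prime of $L$ above $11$, the conjugates of $z$ have valuations $1,-1,0,0$, so this trace has valuation $-n$. Hence the elements $z^nw^{-1}$ are pairwise nonconjugate.
\end{example}

\end{document}
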